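# Twisted groupoids from C\*-algebras graded by locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Fuller, Pitts and Reznikoff proved that a C\*-algebra graded by a discrete group comes from a twisted étale groupoid if its unit fibre has a Cartan subalgebra that is regular in every fibre. We extend this theorem to separable gradings by locally compact groups. The resulting groupoids have Haar systems and are not étale unless the group is discrete. Regularity is assumed only fibre by fibre, and we show that the continuity needed to topologize the groupoid is automatic. We also prove that the diagonal and the grading determine both the groupoid and the twist whenever the degree-zero interior isotropy is torsion-free and the twist is abelian over it. This second result is new even for ungraded étale groupoids.

## 1. Introduction

### Previous results

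A *Cartan subalgebra* is a maximal abelian subalgebra that contains an approximate unit, is the range of a faithful conditional expectation, and has densely spanning normalizers. Renault [Ren], building on Kumjian [Kum], showed that Cartan pairs correspond to twists over effective Hausdorff étale groupoids. Raad [Raa] removed separability. The strongest extensions to non-effective Hausdorff groupoids that I know are the following.

1. Brown, Fuller, Pitts and Reznikoff [BFPR] consider an algebra $A$ graded by a discrete abelian group, with a Cartan subalgebra of the unit fibre that is regular in $A$. Their main theorem produces a graded twisted étale groupoid with reduced algebra $A$, and they prove that it is unique. Their appendix treats non-abelian discrete groups.
2. Bice, Clark, Lin and McCormick [BCLM] characterize all twisted Hausdorff étale groupoid algebras. Their input includes a distinguished *Cartan semigroup* of normalizers.
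3. Carlsen, Ruiz, Sims and Tomforde [CRST] recover an *untwisted* second countable étale groupoid from its algebra, diagonal and discrete grading, provided that the degree-zero interior isotropy is torsion-free and abelian.

These results, and the non-Hausdorff theory of Exel and Pitts [EP], concern only étale groupoids. For non-discrete groups, the closest result I know is Exel's description of regular Fell bundles by twisted partial actions on the unit fibre [Ex2]. It does not produce a groupoid when that fibre is noncommutative.

### Definitions

Let $\Gamma$ be a locally compact group. A grading by $\Gamma$ is a Fell bundle $\mathcal B=(B_t)_{t\in\Gamma}$ in the sense of [FD], not necessarily saturated. We write $p$ for its projection. The graded algebra is $C_r^*(\mathcal B)$. For abelian $\Gamma$, Fell bundles are the continuous spectral decompositions of actions of the possibly non-compact group $\widehat\Gamma$ [BM]. We call $\mathcal B$ *separable* if $\Gamma$ is second countable and the section space $C_0(\mathcal B)$ is separable.

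An element $n\in\mathcal B$ *normalizes* $D\subseteq B_e$ if $nDn^*\cup n^*Dn\subseteq D$. We call $(\mathcal B,D)$ a **$\Gamma$-Cartan pair** if $D$ is Cartan in $B_e$ and each $B_t$ is densely spanned by the normalizers it contains.

A **$\Gamma$-twist** $(\Sigma,G,c)$ consists of:

- a locally compact Hausdorff groupoid $G$, with unit space $X$;
- a locally trivial central extension $X\times\mathbb T\to\Sigma\to G$;
- a continuous homomorphism $c:G\to\Gamma$ such that $(c,s):G\to\Gamma\times X$ is a local homeomorphism.

Its *kernel* $H=c^{-1}(e)$ is étale. Let $I$ be the interior in $H$ of the isotropy of $H$, with fibres $I_x$. Thus $H$ is effective exactly when $I=X$. For discrete $\Gamma$, a $\Gamma$-twist is just a graded twist over an étale groupoid.

In Section 3 we give $G$ a Haar system and construct a Fell bundle $\mathcal B(\Sigma)$ whose elements are functions on the level sets of $c$. Those supported on bisections are called *monomials*. Isomorphisms of Fell bundles preserve degrees. Isomorphisms of $\Gamma$-twists preserve $c$ and the $\mathbb T$-action.

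### New results

**Theorem A.** *Let $(\mathcal B,D)$ be a $\Gamma$-Cartan pair, with $\mathcal B$ separable or $\Gamma$ discrete. There is a $\Gamma$-twist, unique up to isomorphism, such that $(\mathcal B,D)\cong(\mathcal B(\Sigma),C_0(X))$. Its kernel is effective, and there is an isomorphism*
$$C_r^*(\mathcal B)\cong C_r^*(\Sigma;G)$$
*identifying $D$ with $C_0(X)$ as algebras of multipliers. For abelian $\Gamma$, the dual action of $\omega\in\widehat\Gamma$ becomes multiplication by $\omega\circ c$. Conversely, every $\Gamma$-twist with effective kernel gives a $\Gamma$-Cartan pair.*

The main theorem of [BFPR] is the case of discrete abelian $\Gamma$; see Section 6.1. We deduce Theorem A from a result that allows arbitrary kernels.

Adapting [BCLM], define a **Cartan semigroup** in $\mathcal B$ to be a subset $N$, together with a commutative C\*-subalgebra $D\subseteq B_e$ and a faithful conditional expectation $E:B_e\to D$, such that:

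- **(C1)** $N$ is closed, contains the zero section, and is stable under products and adjoints;
- **(C2)** $D\subseteq N$, and $n^*n\in D$ for all $n\in N$;
- **(C3)** $N_t=N\cap B_t$ densely spans $B_t$ for every $t$;
- **(C4)** $nE(n)^*\in D$ for all $n\in N_e$.

**Theorem B.** *The monomials of any $\Gamma$-twist form a Cartan semigroup. Conversely, let $N$ be a Cartan semigroup in $\mathcal B$, with $\mathcal B$ separable or $\Gamma$ discrete. Then there are a $\Gamma$-twist and an isomorphism $\mathcal B\to\mathcal B(\Sigma)$ carrying $D$ onto $C_0(X)$ and $N$ into the monomials. Any two such realizations differ by an isomorphism of $\Gamma$-twists. If $\mathcal B$ is separable, then $\Sigma$ is second countable.*

The new content of Theorems A and B is the non-discrete case. The difficulty is that the hypotheses provide no continuous families of normalizers.

**Theorem C.** *Let $\Gamma$ be any locally compact group and let $\Sigma_1,\Sigma_2$ be $\Gamma$-twists. Suppose that $\Sigma_1$ satisfies*

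> **(R)** *for every unit $x$, the group $I_x$ is torsion-free and its preimage in the twist is abelian.*

*If $(\mathcal B(\Sigma_1),C_0(X_1))\cong(\mathcal B(\Sigma_2),C_0(X_2))$, then the two $\Gamma$-twists are isomorphic.*

Theorem C contains the rigidity statements of both [BFPR] and [CRST]. It allows isotropy and a twist simultaneously, recovers the twist, needs no countability, and imposes no condition on $\Sigma_2$. Neither half of (R) can be dropped (Section 6.3).

## 2. Cartan semigroups and automatic continuity

We use two standard facts about Banach bundles [FD, §§II.13–14 and Appendix C].

**(F1)** Every $b\in\mathcal B$ lies on a section $f\in C_c(\mathcal B)$. For any continuous section $f$ through $b$, we have $b_i\to b$ if and only if $p(b_i)\to p(b)$ and $\|b_i-f(p(b_i))\|\to0$.

**(F2)** Given a family of Banach spaces over $\Gamma$, a vector space of sections with continuous norm functions and fibrewise dense values determines a unique Banach bundle topology making those sections continuous. If the sections have compact support and form a $C_c(\Gamma)$-module, they are dense in $C_c(\mathcal B)$ in the inductive limit topology.

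### The action on the spectrum

Assume only (C1) and (C2), and write $D=C_0(X)$. For $n\in N$ put $|n|=(n^*n)^{1/2}$ and $\operatorname{dom}n=\{x:|n|(x)>0\}$. Since $n|n|^{1/k}\to n$, the set $N$ is stable under scalars. Applying (C2) to $d^{1/2}n$ for $d\ge0$ gives $n^*Dn\subseteq D$. Since $nn^*$ commutes with $D$,
$$dn|n|^2=n(n^*dn),\qquad (n^*dn)(n^*d'n)=|n|^2\,n^*dd'n\qquad(d,d'\in D).\tag{2.1}$$
So for $x\in\operatorname{dom}n$ there is a unique point $n\cdot x\in X$ with
$$(n^*dn)(x)=d(n\cdot x)\,|n|^2(x)\qquad(d\in D).$$
It follows that $|mn|(x)=|m|(n\cdot x)|n|(x)$, and that $(mn)\cdot x=m\cdot(n\cdot x)$ when this number is nonzero. Also $|n^*|(n\cdot x)=|n|(x)$ and $n^*\cdot(n\cdot x)=x$. The set
$$P=\{(n,x)\in N\times X:x\in\operatorname{dom}n\}$$
is open in $N\times X$, and $(n,x)\mapsto n\cdot x$ is continuous on it.

**Lemma 2.1.** *If a commutative C\*-subalgebra $D\subseteq B_e$ contains an approximate unit for $B_e$, its normalizers satisfy (C1) and (C2). For a $\Gamma$-Cartan pair, they form a Cartan semigroup.*

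*Proof.* Condition (C1) follows from continuity of the bundle operations. If $(e_i)\subseteq D$ is an approximate unit, then $e_in\to n$, so $n^*n=\lim n^*e_in\in D$.

For a $\Gamma$-Cartan pair, only (C4) remains. Let $n\in N_e$ and $d\in D$. Applying $E$ to (2.1) shows that the function $n^*dn-d|n|^2$ vanishes wherever $E(n)$ does not. Hence $y=dnE(n)^*-nE(n)^*d$ satisfies
$$y|n|^2=n\,(n^*dn-d|n|^2)\,E(n)^*=0.$$
Since $y=\lim y|n|^{1/k}$, we get $y=0$. Thus $nE(n)^*$ commutes with $D$, and so belongs to $D$. ∎

### Lifting

Let $N$ be a Cartan semigroup. Call $n\in N_t$ **liftable** if there are elements $n_u\in N_u$, for $u\in\Gamma$, with $n_t=n$ and $n_u\to n$ as $u\to t$. Continuity is required only at $t$. If $n$ is liftable and $m\in N$, then $mn$ is liftable, by the family $u\mapsto mn_{p(m)^{-1}u}$.

The next proof adapts the category argument of Banach and Pettis.

**Proposition 2.2.** *If $\mathcal B$ is separable or $\Gamma$ is discrete, then*

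> **(L)** *for every $x\in X$ there is a liftable $d\in D$ with $d(x)>0$.*

*Proof.* For discrete $\Gamma$ every element is liftable. Suppose that $\mathcal B$ is separable, so that $\Gamma\times C_0(\mathcal B)$ is Polish. For $f\in C_0(\mathcal B)$ put
$$\delta_f(t)=\operatorname{dist}(f(t),N_t).$$
Since $N_u$ is closed, we can choose $n_u\in N_u$ with $\|n_u-f(u)\|\le2\delta_f(u)$. Thus an element $f(t)\in N_t$ is liftable if $\delta_f(u)\to0$ as $u\to t$.

*Step 1: generic continuity.* By (F1), the set $\{\delta_f<\varepsilon\}$ is the projection to $\Gamma$ of
$$\{(t,h)\in\Gamma\times C_0(\mathcal B):h(t)\in N,\ \|h(t)-f(t)\|<\varepsilon\}.$$
This set is Borel, because evaluation is jointly continuous and $N$ is closed. Its projection is analytic and so has the Baire property [Kec, 21.6]. Consequently $\delta_f$ has continuous restriction to some comeagre set [Kec, 8.38].

We have $|\delta_f-\delta_h|\le\|f-h\|$. Using a countable dense set of sections, we obtain one comeagre set $\Omega\subseteq\Gamma$ such that $\delta_f|_\Omega$ is continuous for every $f$.

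*Step 2: if $t\in\Omega$ and $n\in N_t$, then $n^*n$ is liftable.* Choose $f,h\in C_0(\mathcal B)$ with $f(t)=n$ and $h(e)=n^*n$. Given $0<\varepsilon<1$, choose an open $V\ni t$ such that $\delta_f<\varepsilon$ on $V\cap\Omega$ and
$$\|f(v)^*f(w)-h(v^{-1}w)\|<\varepsilon\qquad(v,w\in V).$$
Let $u\in V^{-1}V$. The nonempty open set $V\cap Vu^{-1}$ contains a point $v$ of the comeagre set $\Omega\cap\Omega u^{-1}$. Choose $m\in N_v$ and $m'\in N_{vu}$ within $\varepsilon$ of $f(v)$ and $f(vu)$, respectively. Then $m^*m'\in N_u$, so
$$\delta_h(u)\le(2\|f\|+2)\varepsilon.$$
This holds for every $u$ in the neighbourhood $V^{-1}V$ of $e$, proving the claim.

*Step 3.* Given $x$, choose a section $f$ with $f(e)\in D$ nonzero at $x$. The continuous function $t\mapsto E(f(t)^*f(t))(x)$ is positive at $e$, hence at some $t\in\Omega$. So the continuous seminorm $b\mapsto E(b^*b)(x)^{1/2}$ on $B_t$ is nonzero. By (C3) it is nonzero at some $n\in N_t$. Take $d=n^*n$. ∎

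## 3. The Fell bundle of a $\Gamma$-twist

Fix a $\Gamma$-twist. Write $\dot\sigma$ for the image in $G$ of $\sigma\in\Sigma$, and $G_t,\Sigma_t$ for the level sets of $c$. We write $Gx=s^{-1}(x)$ and $xG=r^{-1}(x)$.

The space $C_c(\Sigma;G)$ consists of the compactly supported continuous functions with $\xi(z\sigma)=\bar z\xi(\sigma)$ for $z\in\mathbb T$. For a function with this equivariance, $|\xi|$ is defined on $G$, and we put $\operatorname{supp}^\circ\xi=\{|\xi|\neq0\}\subseteq G$.

By inversion, $(c,r)$ is also a local homeomorphism. Call an open subset of $G$ a *slab* if $(c,s)$ and $(c,r)$ are injective on it. Slabs form a base and meet each $G_t$ in a bisection. Using left Haar measure on $\Gamma$, define
$$\int\varphi\,d\lambda^x=\int_\Gamma\sum_{g\in xG_t}\varphi(g)\,dt.$$
For $\varphi$ supported in a slab, this is $\int\varphi((c,r)^{-1}(t,x))\,dt$. Hence $\lambda^x$ has full support in $xG$ and is continuous in $x$. Left invariance follows from that of $dt$, so $\lambda$ is a Haar system.

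The operations on $C_c(\Sigma;G)$ are
$$(\xi*\eta)(\sigma)=\int\xi(\tau)\eta(\tau^{-1}\sigma)\,d\lambda^{r(\sigma)}(\dot\tau),\qquad\xi^*(\sigma)=\overline{\xi(\sigma^{-1})}.$$
The norm of $C_r^*(\Sigma;G)$ is the norm of left convolution for the $C_0(X)$-valued inner product $(\xi^**\eta)|_X$.

The topological disjoint union $G^\delta=\bigsqcup_tG_t$ is an étale groupoid with twist $\Sigma^\delta$. Let $B_t$ be the closure of $C_c(\Sigma_t;G_t)$ in $C_r^*(\Sigma^\delta;G^\delta)$. We use the following standard facts [BFPR, §2].

- Elements of $B_t$ are faithfully represented as continuous functions on $\Sigma_t$, with $\|b\|_\infty\le\|b\|$ and equality for monomials.
- Products and adjoints are given by the étale convolution and involution formulas.
- $B_e=C_r^*(\Sigma_e;H)$. The subalgebra $D=C_0(X)$ contains an approximate unit, and restriction to $X$ is a faithful expectation $E:B_e\to D$.

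For $\xi\in C_c(\Sigma;G)$ put $\xi_t=\xi|_{\Sigma_t}$. By Tietze extension and averaging over $\mathbb T$, every element of $C_c(\Sigma_t;G_t)$ has this form.

**Proposition 3.1.** *There is a unique Fell bundle topology on $\mathcal B(\Sigma)=(B_t)$ making all sections $t\mapsto\xi_t$ continuous. The monomials form a Cartan semigroup satisfying (L). If $\Delta$ is the modular function of $\Gamma$, the formula $(J\xi)(t)=\Delta(t)^{-1/2}\xi_t$ defines an isomorphism $C_r^*(\Sigma;G)\to C_r^*(\mathcal B(\Sigma))$.*

*Proof.* If a compact set $K\subseteq G$ is covered by $k$ slabs, a partition of unity gives $\|b\|\le k\|b\|_\infty$ for every $t$ and every $b\in B_t$ vanishing off $K$.

Let $\xi,\eta,\zeta\in C_c(\Sigma;G)$ satisfy $\zeta_{t_0u_0}=\xi_{t_0}\eta_{u_0}$. The function
$$(t,\sigma)\mapsto(\xi_t\eta_{t^{-1}c(\sigma)})(\sigma)$$
is continuous. Indeed, we may assume that $\xi$ is supported in a slab. The convolution sum then has at most one term, indexed by the point of the slab over $(t,r(\sigma))$. All the functions $\xi_t\eta_u-\zeta_{tu}$ vanish off one compact set. Compactness and the norm estimate therefore give
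$$\|\xi_t\eta_u-\zeta_{tu}\|\to0\quad\text{as }(t,u)\to(t_0,u_0).\tag{3.1}$$

Taking $\xi=\eta^*$ and $t=u^{-1}$ shows that $\|\eta_u\|$ is continuous in $u$. So (F2) supplies the topology. Multiplication is continuous by (3.1) and approximation. The involution is continuous because $(\xi_t)^*=(\xi^*)_{t^{-1}}$. Approximation also shows that $b(\sigma)$ is jointly continuous on $\{(b,\sigma):p(b)=c(\sigma)\}$.

All the Cartan semigroup axioms except closedness follow from the convolution formula and partitions of unity. Suppose that monomials $m_i$ converge to $m$, and that $m$ is nonzero at distinct arrows $g,g'$ with source $x$. There are eventually arrows $g_i,g_i'\in G_{p(m_i)}x$ converging to $g,g'$. They are eventually distinct, and $m_i$ is eventually nonzero at both. This is impossible. The same argument applies to ranges, so $m$ is a monomial.

For (L), take $\xi$ with $\xi(x)=1$, supported in a slab $U$ with $U\cap H\subseteq X$. The monomials $\xi_t$ lift $\xi_e\in D$.

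Finally, the operations on $C_c(\mathcal B(\Sigma))$ are
$$(f*h)(t)=\int f(u)h(u^{-1}t)\,du,\qquad f^*(t)=\Delta(t)^{-1}f(t^{-1})^*.$$
Thus $J$ is a \*-homomorphism, and its range is dense by (F2). The reduced norm on the bundle algebra is the norm of left convolution for the $B_e$-valued inner product $(f^**h)(e)$. Composing this inner product with the faithful expectation $E$ does not change the norms of adjointable operators. Since $E(((J\xi)^**J\eta)(e))=(\xi^**\eta)|_X$, the map $J$ is isometric. ∎

**Lemma 3.2.** *The commutant of $D$ in $B_e$ is*
$$C=\{b\in B_e:\operatorname{supp}^\circ b\subseteq I\}.$$
*If $n\in B_t$ normalizes $D$ and $U=\operatorname{supp}^\circ n$, then $r(g)=n\cdot s(g)$ on $U$, and $U^{-1}U\cup UU^{-1}\subseteq I$. In particular, $D$ is maximal abelian in $B_e$ exactly when $H$ is effective, and then every normalizer is a monomial.*

*Proof.* We have $(db-bd)(\sigma)=(d(r(\sigma))-d(s(\sigma)))b(\sigma)$, and $\operatorname{supp}^\circ b$ is open in $H$. This describes $C$.

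If $g\in U$, then $|n|^2(s(g))=\sum_{g'\in G_ts(g)}|n(g')|^2>0$. Evaluating the first identity of (2.1) above $g$ gives $r(g)=n\cdot s(g)$. Since $x\mapsto n\cdot x$ is injective, $U^{-1}U$ and $UU^{-1}$ consist of isotropy. They are open in $H$, so they lie in $I$. The last assertion follows, since $I\setminus X$ is open in $H$. ∎

## 4. Proofs of Theorems A and B

Let $N$ be a Cartan semigroup satisfying (L). We use no countability in the construction. Its algebraic part follows [Kum], [Ren] and [BFPR].

### 4.1. The groupoid

On $P$, identify $(m,x)$ with $(n,x)$ if $p(m)=p(n)$ and $ma=nb$ for some $a,b\in D$ with $a(x),b(x)>0$. This is an equivalence relation. Let $\Sigma$ be the quotient, and put
$$s[n,x]=x,\qquad r[n,x]=n\cdot x,\qquad c[n,x]=p(n),\qquad z[n,x]=[zn,x],$$
$$[m,n\cdot x][n,x]=[mn,x],\qquad[n,x]^{-1}=[n^*,n\cdot x].$$
By (2.1), $[man,x]=[mn,x]$ and $[an,x]=[n,x]$ when $a(n\cdot x)>0$. Hence the product is well defined and $\Sigma$ is a groupoid. Its units are the classes $[d,x]$ with $d(x)>0$, which we identify with the points of $X$. Put $G=\Sigma/\mathbb T$.

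For $b\in B_t$ define a function on $\Sigma_t$ by
$$\hat b[n,x]=\frac{E(n^*b)(x)}{|n|(x)}.$$
It is well defined and satisfies $\hat b(z\sigma)=\bar z\hat b(\sigma)$. By Cauchy–Schwarz, $|\hat b|\le\|b\|$.

**Lemma 4.1.** *Let $n\in N_t$ and $\sigma\in\Sigma_tx$. Then $\hat n(\sigma)>0$ if and only if $x\in\operatorname{dom}n$ and $\sigma=[n,x]$. In that case $\hat n(\sigma)=|n|(x)$.*

*Proof.* Clearly $\hat n[n,x]=|n|(x)$. Conversely, write $\sigma=[m,x]$, put $k=m^*n$, and suppose $E(k)(x)>0$. By (C4), $kE(k)^*=|E(k)|^2$. With (2.1), this gives
$$m\,|E(k)|^2|n|^2=mm^*n\,|n|^2E(k)^*=n\,|k|^2E(k)^*.$$
Since $|E(k)|^2\le|k|^2\le\|m\|^2|n|^2$, the coefficients of $m$ on the left and of $n$ on the right are both strictly positive at $x$. ∎

Thus $\mathbb T$ acts freely, and the functions $\hat b$ separate the points of $\Sigma_t$. Moreover, $\operatorname{supp}^\circ\hat n$ is the bisection $Z(n)$ consisting of the images in $G$ of the classes $[n,x]$.

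For $a\in B_t$, $b\in B_u$ and $\sigma\in\Sigma_{tu}$ we have
$$\widehat{b^*}=(\hat b)^*,\qquad
\widehat{ab}(\sigma)=\sum_{\dot\tau\in r(\sigma)G_t}\hat a(\tau)\hat b(\tau^{-1}\sigma),\qquad
E(b^*b)(x)=\sum_{g\in G_ux}|\hat b(g)|^2.\tag{4.1}$$
Indeed, the first two identities hold on $N$ by Lemma 4.1, and hence on linear spans. There they imply the third, because $\hat b|_X=E(b)$ for $b\in B_e$. So restriction of $\hat b$ to a source or range fibre is contractive into $\ell^2$. All three identities now extend by (C3) and Cauchy–Schwarz. Faithfulness of $E$ shows that $b\mapsto\hat b$ is injective.

### 4.2. The topology

For $f\in C_0(\mathcal B)$ put $\hat f(\sigma)=\widehat{f(c(\sigma))}(\sigma)$. Give $\Sigma$ the weakest topology making $c$, $s$ and all the $\hat f$ continuous. It is Hausdorff, and second countable if $\mathcal B$ is separable. The action of $\mathbb T$ is continuous, so the quotient $G$ is Hausdorff.

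The defining formula shows that **the map $P\to\Sigma$ is continuous**. By (L), every element of $\Sigma$ has a liftable representative, since $[n,x]=[nd,x]$ when $d(x)>0$.

Suppose that $\sigma_i\to[n,x]$ with $n$ liftable. Choose $m_i\in N_{c(\sigma_i)}$ with $m_i\to n$, and a section $f$ through $n$. Then $\hat m_i(\sigma_i)-\hat f(\sigma_i)\to0$, so $\hat m_i(\sigma_i)\to|n|(x)>0$. Multiply $m_i$ by scalars tending to $1$ to make these values positive. Lemma 4.1 then gives, eventually,
$$\sigma_i=[n_i,s(\sigma_i)]\quad\text{with }n_i\to n.$$
Together with continuity of $P\to\Sigma$, of $(n,x)\mapsto n\cdot x$ and of the bundle operations, this proves that multiplication and inversion on $\Sigma$ are continuous. They descend continuously to $G$, since the quotient map is open. The unit space has the topology of $X$.

**Lemma 4.2.** *$(\Sigma,G,c)$ is a $\Gamma$-twist.*

*Proof.* Fix a point $[n,x_0]$, with $n\in N_{t_0}$ liftable and $|n|(x_0)=1$. Choose a lifting family $(n_t)$ and a section $f$ through $n$. On some open neighbourhood $W$ of $(t_0,x_0)$ in $\Gamma\times X$,
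$$\|n_t-f(t)\|<\tfrac14\qquad\text{and}\qquad|n_t|(x)>\tfrac34.$$
By Lemma 4.1,
$$O:=\{\sigma:(c,s)(\sigma)\in W,\ |\hat f(\sigma)|>\tfrac12\}
=\{z[n_t,x]:z\in\mathbb T,\ (t,x)\in W\}.\tag{4.2}$$
The first description shows that $O$ is open. The second shows that the continuous equivariant map
$$\Psi=\big(c,\ s,\ \overline{\hat f}/|\hat f|\big):O\to W\times\mathbb T$$
is bijective.

To prove that $\Psi^{-1}$ is continuous, let $(t_i,x_i,z_i)\to\Psi(\sigma)$. Write $\sigma=[m,x]$ with $m$ liftable, and choose $m_i\in N_{t_i}$ converging to $m$. The elements $\tau_i=[m_i,x_i]$ are eventually defined and converge to $\sigma$. So eventually $\tau_i\in O$, and $\Psi(\tau_i)=(t_i,x_i,z_i')$ with $z_i/z_i'\to1$. Hence
$$\Psi^{-1}(t_i,x_i,z_i)=(z_i/z_i')\tau_i\to\sigma.$$
These charts show that $G$ is locally compact, that $\Sigma\to G$ is locally trivial, and that $(c,s)$ is a local homeomorphism on $G$. ∎

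### 4.3. The bundle isomorphism

**Lemma 4.3.** *The map $b\mapsto\hat b$ is an isomorphism $\mathcal B\to\mathcal B(\Sigma)$.*

*Proof.* We first treat a single fibre. The sets $Z(n)$, for $n\in N_t$, form an open cover of $G_t$. If $\varphi\in C_c(\Sigma_t;G_t)$ has compact support in $Z(n)$, then $\varphi=\widehat{na}$, where $a(x)=\varphi[n,x]/|n|(x)$ defines an element of $C_c(\operatorname{dom}n)$. By partitions of unity, the elements $na$ span a subspace that is mapped bijectively onto $C_c(\Sigma_t;G_t)$. This subspace is dense in $B_t$ by (C3).

By (4.1), the GNS representation of $x\circ E$ on $B_e$ is identified with the regular representation of $(\Sigma_e;H)$ at $x$. These GNS representations are jointly faithful. Our map is therefore isometric on the dense subspace of $B_e$. Applying this to $b^*b$ gives the same for every $t$. We obtain isometric bijections of fibres, which preserve products and adjoints by (4.1).

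By (F2), it remains to prove the following: if $\xi\in C_c(\Sigma;G)$ and $\hat b_t=\xi_t$, then $t\mapsto b_t$ is continuous in $\mathcal B$.

Fix $t_0$. Cover the compact set $\operatorname{supp}\xi\cap G_{t_0}$ by finitely many charts (4.2) centred in degree $t_0$. A partition of unity splits $\xi$ into functions compactly supported in these charts and a remainder that vanishes in all degrees near $t_0$. So we may assume that $\xi$ is supported in one chart. Then $b_t=n_ta_t$, where
$$a_t(x)=\begin{cases}\xi[n_t,x]/|n_t|(x),&(t,x)\in W,\\0,&\text{otherwise.}\end{cases}$$
Each $a_t$ lies in $C_c(X)$. The function $(t,x)\mapsto a_t(x)$ vanishes off a compact subset of $W$. It is jointly continuous at every point $(t_0,x)$, because $n_t\to n$ and $P\to\Sigma$ is continuous. By compactness, $a_t\to a_{t_0}$ uniformly. Thus $b_t\to b_{t_0}$. ∎

This isomorphism carries $D$ onto $C_0(X)$ and $N$ into the monomials.

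### 4.4. Uniqueness and conclusion

Suppose that $\mathcal B=\mathcal B(\Sigma')$, with diagonal $D$, and that $N$ consists of monomials. The canonical expectation $E'$ then satisfies (C4). For $n\in N_e$, applying $E'$ to $nE(n)^*=|E(n)|^2$ gives $E'(n)E(n)^*=|E(n)|^2$. The symmetric identity also holds, so $|E(n)-E'(n)|^2=0$. Hence $E=E'$.

For $(n,x)\in P$ there is a unique $\sigma'\in\Sigma'_{p(n)}x$ with $n(\sigma')>0$. The convolution formula gives
$$\hat b[n,x]=b(\sigma')\qquad(b\in B_{p(n)}).$$
So $[n,x]\mapsto\sigma'$ is well defined and injective. It is surjective by (C3). It preserves $c$, products and the $\mathbb T$-action. It is a homeomorphism because every $f\in C_0(\mathcal B)$ defines a continuous function on $\Sigma'$, while $C_c(\Sigma';G')$ already generates the topology of $\Sigma'$.

With Propositions 2.2 and 3.1, this proves **Theorem B**. ∎

For **Theorem A**, apply Theorem B to the normalizers, using Lemma 2.1. By Lemma 3.2, any twist realizing $(\mathcal B,D)$ has effective kernel, and its normalizers are monomials. So the uniqueness in Theorem B applies. The map $J$ of Proposition 3.1 gives the C\*-algebra isomorphism. It commutes with multiplication by $C_0(X)$ and by characters of $\Gamma$. The converse follows from Proposition 3.1 and Lemma 3.2. ∎

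## 5. Proof of Theorem C

Outside the effective case, normalizers need not be monomials. As in [CRST], homotopy classes of unitaries will recover arrows of $G$. To recover the twist, we also normalize logarithms by a trace, as in the de la Harpe–Skandalis determinant. The given isomorphism need not preserve this trace, so we use the trace on the target side only.

### 5.1. Fibres of the commutant

Fix a $\Gamma$-twist. For a subgroup $S\subseteq xHx$, compress the regular representation on $\ell^2(Hx)$ to $\ell^2(S)$. This gives a positive contraction
$$R_S:B_e\to C_r^*(\Sigma|_S;S),$$
which acts by restriction of functions. Put $C_x=C_r^*(\Sigma|_{I_x};I_x)$ and $R_x=R_{I_x}$.

On the commutant $C$ of Lemma 3.2, the maps $R_x$ are jointly injective \*-homomorphisms. They are surjective because $I$ is open in $H$. In particular, $\|b\|=\sup_x\|R_xb\|$ for $b\in C$.

The next lemma does not assume that $I$ is closed. Compare [CRST, §5] for the untwisted second countable case.

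**Lemma 5.1.** *Suppose that every $I_y$ is abelian. If $b\in B_e$ vanishes on $xHx$, then $\|R_yb\|\to0$ as $y\to x$. Consequently $R_x$ induces an isomorphism*
$$C\big/\,\overline{C\cdot C_0(X\setminus\{x\})}\ \cong\ C_x.\tag{5.1}$$

*Proof.* Otherwise there are a net $y_i\to x$ and states $\omega_i$ of $C_{y_i}$ with $|\omega_i(R_{y_i}b)|$ bounded away from zero. Pass to a universal subnet. Then $\omega_i\circ R_{y_i}$ converges weak\* to a positive functional $\omega$ with $\omega(b)\ne0$.

For $g\in xHx$, let $g_i$ be the arrow with source $y_i$ in an open bisection of $H$ around $g$. It is eventually defined and eventually independent of the bisection. Put
$$S=\{g\in xHx:g_i\in I\text{ eventually}\}.$$
For $g,h\in S$, the arrows $g_ih_i^{-1}\in I_{y_i}$ converge to $gh^{-1}$, so $gh^{-1}\in S$. Also $g_ih_i=h_ig_i$, so $gh=hg$. Thus $S$ is an abelian group.

We claim that $\|R_{y_i}\varphi\|\to0$ whenever $\varphi\in C_c(\Sigma_e;H)$ vanishes on $S$. We may assume that $\varphi$ is supported in a bisection. If the claim fails, then along a subnet there are arrows $k_i\in I_{y_i}$ converging to some $g\in xHx$ with $|\varphi|(g)>0$. Along that subnet $k_i=g_i$ eventually. So $g_i\in I$ frequently, hence eventually by universality. This gives $g\in S$, a contradiction.

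Therefore $\omega=\omega'\circ R_S$ on $C_c(\Sigma_e;H)$, for a linear functional $\omega'$ on the twisted group ring of $S$. Each element $a$ of that ring extends to some $\varphi\in C_c(\Sigma_e;H)$ vanishing on $Hx\setminus S$. Then $R_S(\varphi^*\varphi)=a^*a$, so $\omega'$ is positive. It extends to the full twisted group C\*-algebra, which equals the reduced one because $S$ is amenable. By continuity, $\omega(b)=\omega'(R_Sb)=0$, a contradiction.

For (5.1), let $b\in C$ with $R_xb=0$. Take $h\in D$ with $0\le h\le1$ and $h(x)=1$. By the first part, $\|bh\|$ is arbitrarily small when $h$ is supported sufficiently near $x$. The element $b-bh$ lies in the ideal in (5.1), so $b$ does too. Conversely, $R_x$ annihilates that ideal. ∎

For $\tau\in\Sigma|_{I_x}$, let $u_\tau\in C_x$ be the unitary supported on $\mathbb T\tau$ with $u_\tau(\tau)=1$. Let $\operatorname{tr}$ be the canonical trace, so that $\operatorname{tr}R_xb=E(b)(x)$.

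If $\Sigma|_{I_x}$ is abelian, the extension splits, since $\mathbb T$ is divisible. Then $C_x\cong C(\widehat{I_x})$, and the $u_\tau$ become the unimodular multiples of characters. The compact group $\widehat{I_x}$ is connected exactly when $I_x$ is torsion-free.

The Bohr–van Kampen theorem says that every continuous $\mathbb T$-valued function on a compact connected abelian group is $\chi e^{ih}$, for a unique character $\chi$ and a continuous real function $h$ [HM, Theorem 8.57]. By connectedness, $h$ is unique up to a constant. Under (R), every unitary of $C_x$ therefore factors uniquely as
$$u_\tau w,\qquad w\in\mathcal E_x:=\{e^{ih}:h=h^*\in C_x,\ \operatorname{tr}h=0\}.\tag{5.2}$$
Note that $\mathcal E_x$ is a group.

### 5.2. Retracting normalizers onto the twist

Assume (R). Let $n\in B_t$ be any normalizer, let $x\in\operatorname{dom}n$, and let $\sigma\in\Sigma_tx$. Define
$$v(n,\sigma)(\tau)=\frac{n(\sigma\tau)}{|n|(x)}\qquad(\tau\in\Sigma|_{I_x}).$$
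For any monomial $m\in B_t$ with $m(\sigma)=1$,
$$v(n,\sigma)=R_x(m^*n)/|n|(x)\in C_x.\tag{5.3}$$
Also $v(n,\sigma\tau)=u_\tau^*v(n,\sigma)$.

By Lemma 3.2, the elements $\sigma$ with $v(n,\sigma)\ne0$ form exactly one coset of $\Sigma|_{I_x}$. On this coset $v(n,\sigma)$ is unitary. To see this, we may assume $n(\sigma)\ne0$ and choose $m$ supported in $\operatorname{supp}^\circ n$. Then $m^*n\in C$, and
$$R_x(m^*n)^*R_x(m^*n)=(n^*mm^*n)(x)\,1=|n|^2(x)\,1.$$
This suffices because $C_x$ is commutative.

By (5.2), there is a unique $\rho(n,x)\in\Sigma_tx$ such that
$$v(n,\rho(n,x))\in\mathcal E_x.$$
Its range is $n\cdot x$.

**Lemma 5.2.**

1. *If $m$ is a monomial with $m(\sigma)>0$, then $\rho(m,s(\sigma))=\sigma$.*
2. *$\rho(n'n,x)=\rho(n',n\cdot x)\rho(n,x)$ for $x\in\operatorname{dom}(n'n)$, and $\rho(zn,x)=z\rho(n,x)$ for $z\in\mathbb T$.*
3. *$\rho$ is jointly continuous.*
4. *Let $k\in B_e$ be a normalizer and $x\in\operatorname{dom}k$. Then $\rho(k,x)\in\mathbb Tx$ if and only if there is $d\in D$ with $d(x)=1$ such that $kd\in C$ and the image of $kd$ in the quotient (5.1) is an exponential.*

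*Proof.* (1) Here $v(m,\sigma)=1$.

(2) Put $\sigma=\rho(n,x)$ and $\sigma'=\rho(n',n\cdot x)$. Conjugation by an open bisection of $G^\delta$ preserves $I$. So $\tau\mapsto\sigma^{-1}\tau\sigma$ induces a trace-preserving isomorphism $\beta:C_{n\cdot x}\to C_x$. The convolution formula reads
$$(n'n)(\sigma'\sigma\tau)=\sum_{\dot\mu\in I_x}n'(\sigma'\sigma\tau\mu^{-1}\sigma^{-1})\,n(\sigma\mu).$$
Hence $v(n'n,\sigma'\sigma)=\beta(v(n',\sigma'))\,v(n,\sigma)\in\mathcal E_x$. The second assertion follows from $v(zn,z\sigma)=v(n,\sigma)$.

(3) Let $(n_j,x_j)\to(n,x)$ and $\sigma=\rho(n,x)$. Write $v(n,\sigma)=e^{ih}$ with $h=h^*$ and $\operatorname{tr}h=0$. Lift $h$ to a self-adjoint $k\in C$. Replacing $k$ by $k-E(k)$, we may assume $E(k)=0$. Then $e^{-iR_yk}\in\mathcal E_y$ for every $y$.

Right multiplication by $e^{-ik}$ is continuous on the bundle and preserves normalizers and their absolute values. It multiplies each $v(n',\sigma')$ by $e^{-iR_{s(\sigma')}k}$, so it does not change $\rho$. We may therefore assume $v(n,\sigma)=1$.

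Choose, eventually, $\sigma_j\to\sigma$ with degree $p(n_j)$ and source $x_j$. Take $\xi$ supported in a slab with $\xi(\sigma)=1$. Then
$$m_j=\xi_{c(\sigma_j)}/\xi(\sigma_j)\ \longrightarrow\ m=\xi_{c(\sigma)}\tag{5.4}$$
are monomials with $m_j(\sigma_j)=1=m(\sigma)$. In $B_e$ we have
$$b_j:=m_j^*n_j/|n_j|(x_j)\ \longrightarrow\ b:=m^*n/|n|(x).$$
Since $v(n,\sigma)=1$, the only arrow with source $x$ in $\operatorname{supp}^\circ n$ is $\dot\sigma$. So $b-E(b)$ vanishes on $xHx$, and $E(b)(x)=1$. By (5.3) and Lemma 5.1,
$$\|v(n_j,\sigma_j)-1\|\le\|b_j-b\|+\|R_{x_j}(b-E(b))\|+|E(b)(x_j)-1|\to0.$$
Thus $v(n_j,\sigma_j)$ is eventually nonzero, hence unitary. It equals $e^{ih_j}$ with $h_j$ self-adjoint and $\|h_j\|\to0$. It follows that $\rho(n_j,x_j)=e^{i\operatorname{tr}h_j}\sigma_j\to\sigma$.

(4) Suppose $\rho(k,x)\in\mathbb Tx$. Then $s(I\cap\operatorname{supp}^\circ k)$ is an open neighbourhood of $x$ on which $k\cdot y=y$. Take $d$ supported there with $d(x)=1$. By Lemma 3.2, $kd\in C$. Moreover $R_x(kd)=|k|(x)v(k,x)$ is an exponential.

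Conversely, the stated condition makes $v(k,x)$ an exponential. Being nonzero, it is unitary, so it lies in $\mathbb T\mathcal E_x$. Hence $\rho(k,x)\in\mathbb Tx$. ∎

### 5.3. Conclusion

Use the given isomorphism to identify the two bundles, their diagonals and their unit spaces. The commutant $C$ is then common to both twists.

Condition (R) for $\Sigma_1$ makes $C$ commutative. The algebras $C_x$ for $\Sigma_2$ are quotients of $C$, so $\Sigma_2$ is also abelian over each of its groups $I_x$. Thus (5.1) applies to both twists and identifies their algebras $C_x$. These have connected spectrum, so $\Sigma_2$ satisfies (R). We obtain maps $\rho_1$ and $\rho_2$ with the same domain.

For $\sigma\in\Sigma_1$, choose a $\Sigma_1$-monomial $m$ with $m(\sigma)=1$, and set
$$\Theta(\sigma)=\rho_2(m,s(\sigma)).$$
Two choices $m,m'$ satisfy $ma=m'a'$ for some $a,a'\in D$ equal to $1$ at $s(\sigma)$. By Lemma 5.2(1) and (2), $\Theta$ is well defined and is a $\mathbb T$-equivariant homomorphism. It preserves units and degrees. It is continuous by (5.4) and Lemma 5.2(3). Define $\Theta':\Sigma_2\to\Sigma_1$ symmetrically.

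Let $n$ be a normalizer, put $\sigma=\rho_1(n,x)$, and choose $m$ as above. Then $\rho_1(m^*n,x)=x$. The criterion in Lemma 5.2(4) depends only on $D\subseteq B_e$, so $\rho_2(m^*n,x)\in\mathbb Tx$. By multiplicativity,
$$\rho_2(n,x)\in\mathbb T\,\Theta(\rho_1(n,x)).$$
Taking $n$ to be a $\Sigma_2$-monomial shows that $\Theta\Theta'$ induces the identity on $G_2$. By symmetry, $\Theta'\Theta$ induces the identity on $G_1$.

Thus $\Theta$ is a continuous equivariant map of principal $\mathbb T$-bundles covering a homeomorphism. It is therefore a homeomorphism, and so an isomorphism of $\Gamma$-twists. This proves **Theorem C**. ∎

## 6. Consequences and limits

### 6.1. Discrete gradings

Let $A$ be topologically graded by a discrete group, with faithful expectation onto $A_e$. Then $A=C_r^*((A_t)_t)$, and there are contractive $A_e$-bimodule projections $\Phi_t:A\to A_t$ [Ex1]. The following lemma shows that our definition of a $\Gamma$-Cartan pair agrees with that of [BFPR]. For non-abelian $\Gamma$, it confirms an expectation stated in their appendix.

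**Lemma 6.1.** *If $D$ is Cartan in $A_e$ and $n\in A$ normalizes $D$, then so does $b=\Phi_t(n)$. Hence $D$ is regular in $A$ if and only if normalizers densely span every $A_t$.*

*Proof.* Since $D$ contains an approximate unit for $A$, we have $k=n^*n\in D$. For self-adjoint $d\in D$, applying $\Phi_t$ to $nkd=(ndn^*)n$ gives $bkd=(ndn^*)b$. So, for $d'\in D$,
$$(b^*d'b)kd=b^*(ndn^*)d'b=kd(b^*d'b).$$
Thus $b^*d'b$ commutes with $\overline{kD}$. Since $bk^{1/j}\to b$, it commutes with $D$. It lies in $A_e$, hence in $D$. The same argument for $n^*$ gives $bDb^*\subseteq D$. ∎

Theorem C shows that the grading is often unnecessary for uniqueness.

**Corollary 6.2.** *Let $(A,D)$ be a $\Gamma$-Cartan pair with $\Gamma$ discrete, abelian and torsion-free. Suppose that $D'\cap A$ is commutative, or that $\Gamma\subseteq\mathbb Q$. Then, up to isomorphism, exactly one twisted Hausdorff étale groupoid realizes the ungraded pair $(A,D)$. In particular, for circle actions the twist constructed in [BFPR] depends only on $(A,D)$.*

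*Proof.* Take the twist of Theorem A. Since $H$ is effective, $c$ is injective on each fibre of the interior isotropy of $G$. These fibres are therefore torsion-free. Their preimages in $\Sigma$ are abelian: in the first case their twisted algebras are quotients of $D'\cap A$, and in the second they are central extensions of locally cyclic groups. Apply Theorem C with the trivial grading group. ∎

### 6.2. Crossed products and the UCT

**Corollary 6.3.** *Let $\alpha$ be a continuous action of a second countable locally compact group $\Gamma$ on a separable C\*-algebra $A_0$ with a Cartan subalgebra $D$. Suppose that for each $t$ there is a unitary multiplier $w_t$ with $w_t\alpha_t(D)w_t^*=D$. Then $A_0\rtimes_{\alpha,r}\Gamma$ is the reduced algebra of a $\Gamma$-twist with unit space $\widehat D$.*

No measurability or cocycle identity is required of $t\mapsto w_t$.

*Proof.* In the semidirect product bundle $B_t=A_0\delta_t$, the elements $nw_t\delta_t$, with $n\in A_0$ normalizing $D$, are densely spanning normalizers. Apply Theorem A. ∎

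The next result extends the Universal Coefficient Theorem (UCT) results of Barlak and Li [BL] and of [BFPR].

**Corollary 6.4.** *Suppose that $\mathcal B$ is separable and has a Cartan semigroup, that $\Gamma$ is amenable, and that $B_e$ is nuclear. Then $C_r^*(\mathcal B)$ satisfies the UCT.*

*Proof.* Take the twist of Theorem B. Nuclearity of $C_r^*(\Sigma_e;H)$ implies that $H$ is amenable [Tak]. Hence so is its compact extension $\Sigma_e$.

Renault and Williams [RW, Theorem 4.2] prove that a second countable groupoid $K$ with Haar system is amenable if it has a continuous cocycle $c$ into an amenable group $\Gamma$ with amenable kernel, and there is a countable $Q\subseteq\Gamma$ with $c(xK)Q=\Gamma$ for every unit $x$. This applies to $K=\Sigma$ with any countable dense $Q$, since $c(x\Sigma)$ is a neighbourhood of $e$.

The algebra of a second countable amenable Hausdorff groupoid with Haar system satisfies the UCT [Tu]. So $C_r^*(\Sigma)$ does. Finally, $C_r^*(\Sigma;G)$ is a direct summand of $C_r^*(\Sigma)$, cut out by a character of the central circle, and the UCT passes to direct summands. ∎

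### 6.3. The hypotheses

**Both parts of (R) are needed.** The groups $\mathbb Z/4$ and $(\mathbb Z/2)^2$ show that torsion must be excluded, as noted in [CRST].

For the other part, take a twist over $\mathbb Z^3$ whose commutator map $\theta:\Lambda^2\mathbb Z^3\to\mathbb T$ is injective. Its algebra is a simple noncommutative torus, which is isomorphic to its opposite by a theorem of Phillips [Phi]. So the twists with commutators $\theta$ and $\bar\theta$ give isomorphic pairs, with $D=\mathbb C$. An isomorphism of these twists would give $g\in GL_3(\mathbb Z)$ with $\Lambda^2g=-1$. This is impossible, since $\det\Lambda^2g=(\det g)^2=1$. Thus the hypothesis of [CRST] alone does not determine the twist.

**Separability is needed in Theorem B for non-discrete $\Gamma$.** Let $\Gamma=\mathbb F_2^{\mathbb N}$, with vector space basis $(e_j)_{j\in J}$. Let $Y=(\mathbb F_2^2)^J$, with coordinates $(y_j,y_j')$. For $t=\sum_{j\in F}e_j$ put
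$$w_t=(-1)^{\sum_{j\in F}y_jy_j'}\in C(Y).$$
In the trivial bundle $C(Y)\times\Gamma$, take $N_t=\{\lambda\chi w_t:\lambda\in\mathbb C,\ \chi\in\widehat Y\}$, with $D=\mathbb C$ and $E$ the Haar integral.

The functions $\chi w_t$ equal $1$ at the origin and are at mutual distance $2$. So a net in $N$ with nonzero limit has eventually constant $\chi$ and $t$. It follows that $N$ is a Cartan semigroup for which (L) fails. In any realization, $X$ would be a point, and (C3) would force $N$ to contain every monomial. This contradicts Proposition 3.1.

I do not know whether separability can be removed from Theorem A. Without it, Sections 3 and 4 show that a $\Gamma$-Cartan pair comes from a $\Gamma$-twist exactly when its normalizers satisfy (L).
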